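\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dD}{\dot\Delta}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short proof of global well-posedness for the $2$-D inhomogeneous incompressible Navier--Stokes system with large critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abidi and Gui that the $2$-D inhomogeneous incompressible Navier--Stokes system is globally well-posed for large data in critical Besov spaces. The main point is that the $L^2$ norms of the velocity gradient over dyadic time intervals form a summable sequence. We obtain this from the nonlinear system itself, using two test functions and Hardy's inequality.
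\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\qquad (t,x)\in\R_+\times\R^2,\\
\rho(\pa_tu+u\cdot\na u)-\Delta u+\na\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
for a viscous incompressible fluid with density $\rho$, velocity $u$ and pressure $\Pi$. Vacuum is excluded, and we write $a=\rho^{-1}-1$. Smooth solutions obey the energy law
\begin{equation}\label{energy}
\|\sqrt\rho\,u(t)\|_{L^2}^2+2\int_0^t\|\na u\|_{L^2}^2\,d\tau=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2,
\end{equation}
and the system is unchanged by the scaling
\begin{equation}\label{scaling}
(\rho,u,\Pi)(t,x)\longmapsto(\rho,\lambda u,\lambda^2\Pi)(\lambda^2t,\lambda x),\qquad\lambda>0.
\end{equation}
A space of data is called critical if its norm is invariant under \eqref{scaling}.

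Global solvability for smooth data goes back to Kazhikhov \cite{K} and to Lady\v zenskaja and Solonnikov \cite{LS}. Weak solutions are treated in the book of Lions \cite{L}. Danchin \cite{D04} and Paicu, Zhang and Zhang \cite{PZZ} proved global well-posedness for velocities slightly smoother than critical. Abidi and Gui \cite{AG} reached the critical Besov spaces with no size restriction. Their proof uses paraproduct estimates for the velocity and the pressure, a splitting of the density into a smooth part and a small part, a short-time bootstrap, and a separate continuation argument. Abidi, Gui and Zhang \cite{AGZ} extended this approach to a wider range of indices.

A second approach, inspired by Zhang \cite{Z}, is due to Danchin \cite{D25}. It allows densities that are only bounded above and below, with $u_0$ in a variant of $\dot B^0_{2,1}$ that depends on $\rho_0$. One splits $u_0$ into atoms and lets each atom evolve under the system linearized about the solution. The bound $\na u\in L^1(\R_+;L^\infty)$ then comes from three families of time-weighted estimates for this linear system, for data in $L^2$, $\dot H^1$ and $\dot H^{-1}$. The last family is derived from the backward adjoint problem. \v Skondri\'c and Violini \cite{SV} also use atoms and the linearized system, for a patch of fluid surrounded by vacuum. For uniqueness with $u_0$ only in $L^2$, see Hao, Shao, Wei and Zhang \cite{HSWZ} and \v Skondri\'c \cite{S}.

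Our purpose is to prove the theorem of \cite{AG} without the machinery of either approach. We obtain it in the following form.

\begin{thm}\label{main}
Let $0<m\le M$ and $\e\in(0,1)$. Assume that
\[
u_0\in\dot B^0_{2,1}(\R^2),\quad\dive u_0=0,\qquad a_0=\rho_0^{-1}-1\in\dot B^\e_{2/\e,1}(\R^2),\quad m\le\rho_0\le M.
\]
Then \eqref{INS} has exactly one global solution $(\rho,u,\na\Pi)$ such that
\begin{equation}\label{class}
\begin{gathered}
a\in C(\R_+;\dot B^\e_{2/\e,1}),\qquad u\in C(\R_+;\dot B^0_{2,1})\cap L^1_{loc}(\R_+;\dot B^2_{2,1}),\\
\pa_tu,\ \na\Pi\in L^1_{loc}(\R_+;\dot B^0_{2,1}).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{global}
\sup_{t\ge0}\bigl(\|a\|_{\dot B^\e_{2/\e,1}}+\|u\|_{\dot B^0_{2,1}}\bigr)
+\int_0^\infty\bigl(\|u\|_{\dot B^2_{2,1}}+\|\pa_tu\|_{\dot B^0_{2,1}}+\|\na\Pi\|_{\dot B^0_{2,1}}\bigr)dt<\infty.
\end{equation}
\end{thm}

\begin{rmk}
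Theorem 1.1 of \cite{AG} gives existence in the class \eqref{class}, and uniqueness when also $a_0\in B^1_{2,1}$. This extra hypothesis is known to be unnecessary \cite{AGZ,HSWZ}, so our contribution is the proof. Its only input from the theory of \eqref{INS} is the classical existence theorem for $H^\infty$ data, which we use to produce approximate solutions.
\end{rmk}

We now describe the difficulty and how it is resolved. For $j\in\Z$ put
\begin{equation}\label{defD}
I_j=[4^{-j},4^{1-j}],\qquad D_j=\|\na u\|_{L^2(I_{j+1}\times\R^2)}.
\end{equation}
Ordinary energy estimates bound critical quantities on $I_j$, such as $\int_{I_j}\|\na u\|_{L^\infty}dt$, by $CD_j$. The energy law gives $(D_j)\in\ell^2$, while the theorem requires $(D_j)\in\ell^1$. We close this gap by showing that, for some $s>0$,
\begin{equation}\label{key}
D_j\le C\delta_j,\qquad\text{where}\quad\delta_j=\sum_{k\in\Z}2^{-s|j-k|}\|\dD_ku_0\|_{L^2}.
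\end{equation}

By scaling, it is enough to treat $j=0$. We subtract from $u$ the low frequencies of $u_0$ and test the equation of the remainder $z$ twice. Testing with $t^{2s}z$ bounds a weighted dissipation by $s$ times a weighted energy. Testing with $z$ frozen at the final time bounds that energy by that dissipation, with a constant independent of $s$. For small $s$ the two inequalities give \eqref{key}. Thus the small parameter is the exponent of a time weight, and no smallness of the density or of the time interval is needed. Once \eqref{key} is known, the Besov norms of the velocity and the pressure are estimated at each fixed time.

To our knowledge this proof of \eqref{key} is new. The other ingredients are adapted from earlier work, and we prove them in full. The energy estimates in Proposition \ref{smoothing} are classical; compare \cite{PZZ,D25,HSWZ}. The commutator bound \eqref{comm} is of the type used in \cite{AG,AGZ}. Our uniqueness proof follows the relative energy argument of Crin-Barat, \v Skondri\'c and Violini \cite{CSV}, with its $W^{-1,p}$ estimate for the density; see also \cite{DW,HSWZ}. The insight that the Lipschitz bound rests on a small gain of both positive and negative regularity comes from \cite{D25}. The sequence $(\delta_j)$ is a frequency envelope in the sense of Tao \cite{T}, and bounding energy by dissipation is in the spirit of Schonbek's Fourier splitting \cite{Sch}.

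Section \ref{s2} contains two lemmas on the density. Section \ref{s3} proves \eqref{key} and the estimates for the velocity, and Section \ref{s4} proves Theorem \ref{main}. The Appendix lists the standard inequalities that we use.

\medbreak\noindent{\bf Notations:}
We write $\R_+=[0,\infty)$, $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, $\PP$ for the Leray projector, and $[A,B]=AB-BA$. We set
\[
\dot u=\pa_tu+u\cdot\na u,\qquad p=\frac2\e,\qquad q=\frac2{1-\e},\qquad\cB=\dot B^\e_{p,1},
\]
so that $\frac1p+\frac1q=\frac12$. Unless stated otherwise, constants $C$ depend only on $m$, $M$, $\e$ and on upper bounds for $\|u_0\|_2$ and $\|a_0\|_\cB$.

\section{Preliminaries}\label{s2}

The regularity of the density enters the velocity estimates only through the following lemma.

\begin{lem}\label{product}
Let $a\in\cB$ and $g\in L^2$. Then
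\begin{equation}\label{comm}
\sum_{j\in\Z}\|[\dD_j,a]g\|_2\le C\|a\|_\cB\|g\|_2.
\end{equation}
If $\rho=(1+a)^{-1}$ takes its values in $[m,M]$, then for $z\in H^1$, $j\in\Z$ and $0\le s\le\e$,
\begin{equation}\label{mult}
\|\dD_j(\rho z)\|_2\le C(1+\|a\|_\cB)\,2^{-js}\|z\|_2^{1-s}\|\na z\|_2^s.
\end{equation}
The constants depend only on $M$ and $\e$.
\end{lem}

\begin{proof}
Let $h_j$ be the convolution kernel of $\dD_j$. For bounded $b$,
\begin{equation}\label{kernel}
[\dD_j,b]g(x)=\int h_j(y)\bigl(b(x-y)-b(x)\bigr)g(x-y)\,dy.
\end{equation}
Put $b_k=\dD_ka$ and $c_k=2^{k\e}\|b_k\|_p$, so that $\sum_kc_k=\|a\|_\cB$. If $j\ge k$, then \eqref{kernel} and Bernstein's inequality \eqref{bern} give
\[
\|[\dD_j,b_k]g\|_2\le C2^{-j}\|\na b_k\|_\infty\|g\|_2\le C2^{k-j}c_k\|g\|_2.
\]
If $j<k$, we bound the two terms of the commutator separately, by the inequalities of H\"older and Bernstein:
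\[
\|\dD_j(b_kg)\|_2+\|b_k\dD_jg\|_2\le C2^{j\e}\|b_k\|_p\|g\|_2=C2^{\e(j-k)}c_k\|g\|_2.
\]
Summing over $j$ and $k$ proves \eqref{comm}.

Inequality \eqref{mult} is clear for $s=0$. By taking geometric means, it remains to prove it for $s=\e$. We have
\[
\|\rho(\cdot-y)-\rho\|_p\le M^2\|a(\cdot-y)-a\|_p\le C\sum_k\min(1,2^k|y|)\|b_k\|_p\le C|y|^\e\|a\|_\cB.
\]
Hence \eqref{kernel} yields $\|[\dD_j,\rho]z\|_2\le C2^{-j\e}\|a\|_\cB\|z\|_q$. Both $\|z\|_q$ and $2^{j\e}\|\dD_jz\|_2$ are at most $C\|z\|_2^{1-\e}\|\na z\|_2^\e$, and $\dD_j(\rho z)=\rho\dD_jz+[\dD_j,\rho]z$. This proves \eqref{mult}.
\end{proof}

Next, let $u\in L^1_{loc}(\R_+;W^{1,\infty})$ be divergence free, and put $U(t)=\int_0^t\|\na u\|_\infty d\tau$. By the Cauchy--Lipschitz theory, the flow $\Phi_t$ of $u$ preserves Lebesgue measure, and $\Phi_t\circ\Phi_\tau^{-1}$ has Lipschitz constant at most $e^{|U(t)-U(\tau)|}$. The unique solution of the mass equation is then $\rho(t)=\rho_0\circ\Phi_t^{-1}$.

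\begin{lem}\label{transport}
If $a_0\in\cB$, then $a(t)=a_0\circ\Phi_t^{-1}$ belongs to $C(\R_+;\cB)$, and $\|a(t)\|_\cB\le Ce^{U(t)}\|a_0\|_\cB$.
\end{lem}

\begin{proof}
Write $a(t)=\sum_kb_k(t)$ with $b_k(t)=(\dD_ka_0)\circ\Phi_t^{-1}$. Then
\[
\|b_k(t)\|_p=\|\dD_ka_0\|_p,\qquad\|\na b_k(t)\|_p\le Ce^{U(t)}2^k\|\dD_ka_0\|_p,
\]
and $b_k\in C(\R_+;L^p)$ because $\pa_tb_k=-u\cdot\na b_k\in L^1_{loc}(\R_+;L^p)$. By the interpolation inequality \eqref{interp}, $b_k\in C(\R_+;\cB)$ and $\|b_k(t)\|_\cB\le Ce^{U(t)}2^{k\e}\|\dD_ka_0\|_p$. So the series converges in $\cB$, locally uniformly in time, and its sum obeys the stated bound.
\end{proof}

Finally, we recall the classical result for smooth data. On the whole plane it is the two-dimensional global theorem of \cite{D04}, applied in Sobolev spaces of arbitrarily high order. Smoothness in time then follows from the equations.

\begin{thm}[\cite{K,LS,D04}]\label{classical}
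Let $a_0,u_0\in H^\infty=\bigcap_kH^k(\R^2)$, with $\dive u_0=0$ and $m\le\rho_0\le M$. Then \eqref{INS} has a global solution with $m\le\rho\le M$ and $a,u,\na\Pi\in C^\infty(\R_+;H^k)$ for every $k$.
\end{thm}

We call these solutions \emph{smooth}.

\section{The $L^1(\R_+;\dot B^2_{2,1})$ estimate of the velocity}\label{s3}

All the norms that we need will be controlled by the single function
\[
N(t)=t^{-1/2}\|\na u\|_2+\|\pa_tu\|_2+\|\dot u\|_2+t^{1/2}\bigl(\|\na\pa_tu\|_2+\|\na\dot u\|_2\bigr).
\]
The scaling \eqref{scaling} with $\lambda=2^{-j}$ preserves $m$, $M$, $\|u_0\|_2$ and $\|a_0\|_\cB$. It shifts the sequences $(D_k)$, $(\delta_k)$ and $(\int_{I_k}tN^2dt)$ by $j$. It therefore suffices to prove the next two propositions for $j=0$, where $I_0=[1,4]$ and $D_0^2=\int_{1/4}^1\|\na u\|_2^2\,dt$.

We shall use that $\|u(t)\|_2+\|\na u\|_{L^2(\R_+\times\R^2)}\le C$ by \eqref{energy}. Also, $\Delta u=\PP(\rho\dot u)$, so the Calder\'on--Zygmund inequality gives
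\begin{equation}\label{stokes}
\|\na^2u\|_r\le C\|\dot u\|_r\qquad(r=2,4).
\end{equation}

\begin{prop}\label{smoothing}
Every smooth solution satisfies, for all $j\in\Z$,
\[
\sup_{t\in I_j}t^{1/2}\|u(t)\|_\infty\le C\qquad\text{and}\qquad\int_{I_j}tN^2\,dt\le CD_j^2.
\]
\end{prop}

\begin{proof}
Set $G=\|\sqrt\rho\,\pa_tu\|_2^2+\|\na u\|_2^4$. By \eqref{GN} and \eqref{stokes},
\[
\|u\cdot\na u\|_2\le\|u\|_4\|\na u\|_4\le C\|\na u\|_2\|\dot u\|_2^{1/2}.
\]
Young's inequality then gives $\|\dot u\|_2\le2\|\pa_tu\|_2+C\|\na u\|_2^2$. Using \eqref{GN} and \eqref{stokes} again, we get
\begin{equation}\label{Gbounds}
\begin{gathered}
\|\dot u\|_2+\|\na^2u\|_2+\|u\|_\infty^2\le CG^{1/2},\\
\|\na(u\cdot\na u)\|_2\le\|u\|_\infty\|\na^2u\|_2+\|\na u\|_4^2\le CG^{3/4}.
\end{gathered}
\end{equation}
Testing the momentum equation with $\pa_tu$ gives
\[
\frac12\frac d{dt}\|\na u\|_2^2+\|\sqrt\rho\,\pa_tu\|_2^2=-\langle\rho u\cdot\na u,\pa_tu\rangle\le C\|\na u\|_2G^{3/4},
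\]
and hence
\begin{equation}\label{H1}
\frac d{dt}\|\na u\|_2^2+G\le C\|\na u\|_2^4.
\end{equation}
Now differentiate the momentum equation in time and test with $\pa_tu$. Since $\pa_t\rho=-\dive(\rho u)$,
\[
\frac12\frac d{dt}\|\sqrt\rho\,\pa_tu\|_2^2+\|\na\pa_tu\|_2^2
=-\int\rho u\cdot\na(\dot u\cdot\pa_tu)\,dx-\langle\rho\,\pa_tu\cdot\na u,\pa_tu\rangle.
\]
By \eqref{Gbounds} and \eqref{GN}, the right-hand side is at most
\begin{multline*}
M\|u\|_\infty\bigl(\|\na\dot u\|_2\|\pa_tu\|_2+\|\dot u\|_2\|\na\pa_tu\|_2\bigr)+M\|\na u\|_2\|\pa_tu\|_4^2\\
\le CG^{3/4}\bigl(\|\na\pa_tu\|_2+G^{3/4}\bigr).
\end{multline*}
Moreover $\frac d{dt}\|\na u\|_2^4\le CG^{3/2}$ by \eqref{H1}. Therefore
\begin{equation}\label{H2}
\frac d{dt}G+\|\na\pa_tu\|_2^2\le CG^{3/2}.
\end{equation}

Choose $t_1\in[\frac14,\frac12]$ with $\|\na u(t_1)\|_2\le2D_0$. Since $\int_0^\infty\|\na u\|_2^2\,dt\le C$, Gronwall's lemma applied to \eqref{H1} from time $t_1$ gives
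\[
\sup_{[1/2,4]}\|\na u\|_2^2+\int_{1/2}^4G\,dt\le CD_0^2\le C.
\]
In particular $\int_{1/2}^4G^{1/2}dt\le C$, and $G(t_2)\le CD_0^2$ for some $t_2\in[\frac12,1]$. Gronwall's lemma applied to \eqref{H2} from time $t_2$ gives
\[
\sup_{[1,4]}G+\int_1^4\|\na\pa_tu\|_2^2\,dt\le CD_0^2\le C.
\]
These two bounds and \eqref{Gbounds} prove the proposition.
\end{proof}

We come to the main step.

\begin{prop}\label{dissipation}
There is $s>0$, depending on the same quantities as $C$, such that every smooth solution satisfies \eqref{key} for all $j\in\Z$.
\end{prop}

\begin{proof}
Let $0<s\le\min(\e,\frac14)$. Until we fix $s$ at the end of the proof, no constant depends on it. Write $\delta=\delta_0$ and
\[
\phi=\sum_{k<0}\dD_ku_0,\qquad z=u-\phi,\qquad z_0=z(0)=\sum_{k\ge0}\dD_ku_0.
\]
The field $\phi$ is divergence free and independent of time, so $\dive z=0$ and
\begin{equation}\label{eqz}
\pa_t(\rho z)+\dive(\rho u\otimes z)-\Delta z+\na\Pi=f,\qquad f=\Delta\phi-\rho u\cdot\na\phi.
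\end{equation}
By \eqref{bern}, $\|\na\phi\|_2+\|\Delta\phi\|_2+\|\na\phi\|_\infty\le C\delta$. Hence $\|f(t)\|_2\le C\delta$. We shall compare the finite quantities
\[
X^2=\int_0^1t^{2s-1}\|z\|_2^2\,dt\qquad\text{and}\qquad Y^2=\int_0^1t^{2s}\|\na z\|_2^2\,dt.
\]

First, test \eqref{eqz} with $t^{2s}z$. This gives
\[
\frac12\frac d{dt}\bigl(t^{2s}\|\sqrt\rho\,z\|_2^2\bigr)+t^{2s}\|\na z\|_2^2=s\,t^{2s-1}\|\sqrt\rho\,z\|_2^2+t^{2s}\langle f,z\rangle.
\]
Integrating over $[0,1]$, we obtain
\begin{equation}\label{YX}
Y^2\le sMX^2+C\delta X\le2sMX^2+Cs^{-1}\delta^2.
\end{equation}

Second, fix $t\in(0,1]$, integrate \eqref{eqz} over $[0,t]$, and test with the fixed field $z(t)$:
\begin{equation}\label{frozen}
\|\sqrt\rho\,z(t)\|_2^2=\langle z_0,\rho_0z(t)\rangle+\int_0^t\langle f(\tau),z(t)\rangle\,d\tau
+\int_0^t\bigl\langle(\rho u\otimes z-\na z)(\tau),\na z(t)\bigr\rangle\,d\tau.
\end{equation}
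Since $z_0$ has only high frequencies, \eqref{mult} gives
\[
|\langle z_0,\rho_0z(t)\rangle|\le\sum_{k\ge0}\ \sum_{|l-k|\le1}\|\dD_ku_0\|_2\|\dD_l(\rho_0z(t))\|_2\le C\delta\|z(t)\|_2^{1-s}\|\na z(t)\|_2^s.
\]
The term with $f$ is at most $C\delta\|z(t)\|_2$. In the last term of \eqref{frozen} we use the bound $\|u(\tau)\|_\infty\le C\tau^{-1/2}$ from Proposition \ref{smoothing}. Setting
\[
H(t)=t^{-1/2}\|z(t)\|_2+\|\na z(t)\|_2,
\]
we have $\|z\|_2^{1-s}\|\na z\|_2^s+\|z\|_2\le2t^{(1-s)/2}H$ for $t\le1$. Thus \eqref{frozen} implies
\[
\|z(t)\|_2^2\le C\delta\,t^{(1-s)/2}H(t)+C\|\na z(t)\|_2\int_0^tH(\tau)\,d\tau.
\]
Multiply this by $t^{2s-1}$ and integrate over $[0,1]$. The Cauchy--Schwarz inequality gives
\[
X^2\le C\delta\,\|t^{(s-1)/2}\|_{L^2(0,1)}\|t^sH\|_{L^2(0,1)}+CY\,\Bigl\|t^{s-1}\int_0^tH\,d\tau\Bigr\|_{L^2(0,1)}.
\]
Here $\|t^{(s-1)/2}\|_{L^2(0,1)}=s^{-1/2}$ and $\|t^sH\|_{L^2(0,1)}\le X+Y$. By Hardy's inequality \eqref{hardy}, the last norm is at most $4(X+Y)$. So $X^2\le C(s^{-1/2}\delta+Y)(X+Y)$, and Young's inequality yields
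\begin{equation}\label{XY}
X^2\le CY^2+Cs^{-1}\delta^2.
\end{equation}

Inserting \eqref{XY} into \eqref{YX}, we find $Y^2\le C_*sY^2+Cs^{-1}\delta^2$, where $C_*$ is independent of $s$. We now fix $s=\min(\e,\frac14,\frac1{2C_*})$. Then $Y\le C\delta$, and $D_0\le4^sY+\|\na\phi\|_2\le C\delta$.
\end{proof}

Since $\int_{I_j}dt/t=\log4$, Propositions \ref{smoothing} and \ref{dissipation} give
\begin{equation}\label{Nbound}
\int_{I_j}N\,dt\le C\Bigl(\int_{I_j}tN^2\,dt\Bigr)^{1/2}\le C\delta_j,\qquad\sum_{j\in\Z}\delta_j\le C\|u_0\|_{\dot B^0_{2,1}}.
\end{equation}
It remains to bound the norms in Theorem \ref{main} by $N$. This is done at a fixed time and does not require the solution to be smooth.

\begin{prop}\label{besov}
Let $t>0$ be a time at which the momentum equation holds in $L^2$, with $\dive u=\dive\pa_tu=0$, $m\le\rho\le M$, $\|u\|_2\le C$ and $N<\infty$. Then, at this time,
\begin{equation}\label{lip}
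\|\dot u\|_4\le Ct^{-1/4}N\qquad\text{and}\qquad\|\na u\|_\infty\le CN.
\end{equation}
If also $a(t)\in\cB$, then
\begin{equation}\label{besovbound}
\|u\|_{\dot B^2_{2,1}}+\|\pa_tu\|_{\dot B^0_{2,1}}+\|\na\Pi\|_{\dot B^0_{2,1}}\le C(1+\|a\|_\cB)N.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{GN} and \eqref{stokes}, $\|\dot u\|_4\le C\|\dot u\|_2^{1/2}\|\na\dot u\|_2^{1/2}$ and $\|\na u\|_\infty\le C\|\na u\|_2^{1/3}\|\dot u\|_4^{2/3}$. This proves \eqref{lip}.

Put $F=\rho\dot u=\Delta u-\na\Pi$ and $R_j=[\dD_j,a]F$. Since $\dot u=(1+a)F$,
\begin{equation}\label{local}
\dD_j\pa_tu+\dD_j(u\cdot\na u)=\dD_j\dot u=\rho^{-1}\dD_jF+R_j.
\end{equation}
For high frequencies, \eqref{local} and the identity $u\cdot\na u=\dot u-\pa_tu$ give
\[
\|\dD_jF\|_2+\|\dD_j(u\cdot\na u)\|_2\le C2^{-j}\bigl(\|\na\dot u\|_2+\|\na\pa_tu\|_2\bigr)+M\|R_j\|_2.
\]
For low frequencies, $u\cdot\na u=\dive(u\otimes u)$ and $\|u\|_4^2\le C\|\na u\|_2$, so
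\[
\|\dD_j\Delta u\|_2+\|\dD_j(u\cdot\na u)\|_2\le C2^j\|\na u\|_2.
\]
Testing \eqref{local} with $\dD_j\na\Pi$ eliminates $\pa_tu$. As $M^{-1}\le\rho^{-1}\le m^{-1}$, this gives
\[
\|\dD_j\na\Pi\|_2\le C2^j\|\na u\|_2+C\|R_j\|_2.
\]
Combining these three bounds, we get
\[
\|\dD_jF\|_2+\|\dD_j(u\cdot\na u)\|_2\le C\min\bigl(2^jt^{1/2},2^{-j}t^{-1/2}\bigr)N+C\|R_j\|_2.
\]
By \eqref{local}, the same bound holds for $\|\dD_j\pa_tu\|_2$. The sum over $j$ of the minimum is bounded independently of $t$, and $\sum_j\|R_j\|_2\le C\|a\|_\cB N$ by \eqref{comm}. Since $\Delta u=\PP F$ and $\na\Pi=\PP F-F$, we obtain \eqref{besovbound}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct a solution, and then compare it with an arbitrary one.

\smallskip\noindent{\bf Step 1.} Existence.\smallskip

Choose Schwartz functions $a_0^n$ that converge to $a_0$ in $\cB$, and hence uniformly. For large $n$ the densities $\rho_0^n=(1+a_0^n)^{-1}$ take values in $[m/2,2M]$. Let $u_0^n=e^{\Delta/n}u_0\in H^\infty$, and let $(\rho^n,u^n,\na\Pi^n)$ be the smooth solutions given by Theorem \ref{classical}. We have $\|u_0^n\|_2\le\|u_0\|_2$ and $\|\dD_ku_0^n\|_2\le\|\dD_ku_0\|_2$. So the bounds
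\begin{equation}\label{uniform}
\|u^n(t)\|_2+t^{1/2}\|u^n(t)\|_\infty\le C
\end{equation}
and \eqref{Nbound} hold with $C$ and $s$ independent of $n$, and with the sequence $(\delta_j)$ of $u_0$. In particular,
\begin{equation}\label{initial}
\|u^n(t)-u_0^n\|_2\le C\sum_{j\ge k}\delta_j\qquad\text{for }0\le t\le4^{1-k}.
\end{equation}

For each $j$, the sequence $u^n$ is bounded in $H^1(I_j\times\R^2)$, and $\na\Pi^n=(\PP-\mathrm{Id})(\rho^n\dot u^n)$ is bounded in $L^2(I_j\times\R^2)$. By Rellich's theorem and \eqref{uniform}, a subsequence of $u^n$ converges to some $u$ in $L^2([0,T]\times K)$, for all $T>0$ and all compact $K$. We may also assume that $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$, and that $\na\Pi^n\rightharpoonup\na\Pi$ weakly in each $L^2(I_j\times\R^2)$.

These convergences allow us to pass to the limit in the mass equation, with its initial condition, and in
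\[
\pa_t(\rho^nu^n)+\dive(\rho^nu^n\otimes u^n)=\Delta u^n-\na\Pi^n.
\]
Since $u\in H^1_{loc}((0,\infty)\times\R^2)$, the mass equation turns the limit of the left-hand side into $\rho\dot u$. Also, $\dot u^n=\pa_tu^n+\dive(u^n\otimes u^n)$ tends to $\dot u$ in distributions. By weak lower semicontinuity, the limit satisfies \eqref{Nbound}, \eqref{uniform} and \eqref{initial}. Consequently
\begin{equation}\label{Nint}
\int_0^\infty(N+tN^2)\,dt<\infty.
\end{equation}
Thus $u\in C(\R_+;L^2)$, and $u(0)=u_0$ by \eqref{initial}. So $(\rho,u,\na\Pi)$ solves \eqref{INS}.

Proposition \ref{besov} applies for almost every $t$. By \eqref{lip} and \eqref{Nint}, $\na u\in L^1(\R_+;L^\infty)$, and $u\in L^1_{loc}(\R_+;L^\infty)$ by \eqref{uniform}. Hence $\rho(t)=\rho_0\circ\Phi_t^{-1}$, and Lemma \ref{transport} shows that $a$ is bounded and continuous with values in $\cB$. Now \eqref{besovbound} and \eqref{Nint} show that the integral in \eqref{global} is finite. Finally, $u(t)=u_0+\int_0^t\pa_tu\,d\tau$ is bounded and continuous with values in $\dot B^0_{2,1}$. This proves \eqref{class} and \eqref{global}.

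\smallskip\noindent{\bf Step 2.} Uniqueness.\smallskip

Let $(\rho,u,\na\Pi)$ be the solution of Step 1, with its function $N$ and its flow $\Phi_t$. Constants may now also depend on $\|\na u\|_{L^1(\R_+;L^\infty)}$. Let $(\bar\rho,\bar u,\na\bar\Pi)$ be any solution in the class \eqref{class} with the same data. By \eqref{emb} and \eqref{GN}, on every bounded time interval both velocities lie in
\[
W^{1,1}_t(L^2)\cap L^1_t(H^2\cap W^{1,\infty})\cap L^2_t(H^1\cap L^\infty).
\]
In particular $\bar\rho$ is transported by the flow of $\bar u$, so $m\le\bar\rho\le M$. The differences $w=\bar u-u$ and $\sigma=\bar\rho-\rho$ satisfy
\[
\bar\rho(\pa_tw+\bar u\cdot\na w)-\Delta w+\na(\bar\Pi-\Pi)=-\bar\rho\,w\cdot\na u-\sigma\dot u.
\]
The regularity above allows us to test this equation with $w$, and the mass equation for $\bar\rho$ with $|w|^2$. Using \eqref{lip}, we get
\begin{equation}\label{relative}
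\frac12\frac d{dt}\|\sqrt{\bar\rho}\,w\|_2^2+\|\na w\|_2^2\le CN\|w\|_2^2+\Bigl|\int\sigma\,\dot u\cdot w\,dx\Bigr|.
\end{equation}
Set
\[
Q(t)=\sup_{\tau\le t}\|w(\tau)\|_2^2+\int_0^t\|\na w\|_2^2\,d\tau.
\]
Then $\int_0^t\|w\|_4^4\,d\tau\le CQ(t)^2$ by \eqref{GN}.

To estimate $\sigma$, fix $t>0$ and $\psi\in C_c^\infty(\R^2)$, and put $\psi_\tau=\psi\circ\Phi_t\circ\Phi_\tau^{-1}$ for $0\le\tau\le t$. Then
\[
\pa_\tau\psi_\tau+u\cdot\na\psi_\tau=0,\qquad\psi_t=\psi,\qquad\|\na\psi_\tau\|_{4/3}\le C\|\na\psi\|_{4/3}.
\]
Testing both mass equations with $\psi_\tau$ and subtracting, we find
\begin{equation}\label{sigma}
\Bigl|\int\sigma(t)\psi\,dx\Bigr|=\Bigl|\int_0^t\langle\bar\rho w,\na\psi_\tau\rangle\,d\tau\Bigr|\le Ct^{3/4}Q(t)^{1/2}\|\na\psi\|_{4/3}.
\end{equation}
As $\sigma$ is bounded, this extends by density to $\psi\in L^1\cap W^{1,4/3}$. For almost every $t$ we may therefore take $\psi=\dot u(t)\cdot w(t)$. By \eqref{lip} and \eqref{GN},
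\[
\|\na(\dot u\cdot w)\|_{4/3}\le\|\na\dot u\|_2\|w\|_4+\|\dot u\|_4\|\na w\|_2\le Ct^{-3/4}N\bigl(\|w\|_2+t^{1/2}\|\na w\|_2\bigr).
\]
The right-hand side of \eqref{relative} is thus at most
\[
CNQ+Ct^{1/2}NQ^{1/2}\|\na w\|_2\le\tfrac12\|\na w\|_2^2+C(N+tN^2)Q.
\]
Since $w(0)=0$, integration gives
\[
Q(t)\le C\int_0^t(N+\tau N^2)\,Q\,d\tau.
\]
By \eqref{Nint} and Gronwall's lemma, $Q\equiv0$. Hence $\bar u=u$. Then $\bar\rho=\rho$ by \eqref{sigma}, and $\na\bar\Pi=\na\Pi$ by the momentum equation.
\end{proof}

\appendix

\section{Littlewood--Paley blocks and standard inequalities}

We follow \cite[Chapter 2]{BCD}. Fix a smooth radial function $\varphi\ge0$, supported in $\{\frac34\le|\xi|\le\frac83\}$, such that $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. The operator $\dD_j=\varphi(2^{-j}D)$ is convolution with $h_j=4^jh(2^j\cdot)$, where $h$ is a Schwartz function, and $\dD_j\dD_k=0$ for $|j-k|\ge2$. The space $\dot B^\alpha_{r,1}$ consists of the tempered distributions $f=\sum_j\dD_jf$ with
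\[
\|f\|_{\dot B^\alpha_{r,1}}=\sum_{j\in\Z}2^{j\alpha}\|\dD_jf\|_r<\infty.
\]
Schwartz functions are dense in $\cB$.

Bernstein's inequalities state that, for $1\le r\le r'\le\infty$ and integers $k\ge0$,
\begin{equation}\label{bern}
\|\na^k\dD_jf\|_{r'}\le C2^{j(k+\frac2r-\frac2{r'})}\|\dD_jf\|_r,\qquad\|\dD_jf\|_r\le C2^{-j}\|\na\dD_jf\|_r.
\end{equation}
They imply
\begin{equation}\label{emb}
\|f\|_\infty\le C\|f\|_\cB,\qquad\|f\|_2\le\|f\|_{\dot B^0_{2,1}},\qquad\|\na f\|_\infty+\|\na^2f\|_2\le C\|f\|_{\dot B^2_{2,1}},
\end{equation}
and, for $f\in W^{1,p}$,
\begin{equation}\label{interp}
\|f\|_\cB\le C\sum_j2^{j\e}\min\bigl(\|f\|_p,2^{-j}\|\na f\|_p\bigr)\le C\|f\|_p^{1-\e}\|\na f\|_p^\e.
\end{equation}
We use the following Gagliardo--Nirenberg inequalities on $\R^2$:
\begin{equation}\label{GN}
\begin{gathered}
\|f\|_r\le C\|f\|_2^{2/r}\|\na f\|_2^{1-2/r}\quad(2\le r<\infty),\qquad\|\na f\|_2^2\le C\|f\|_2\|\na^2f\|_2,\\
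\|f\|_\infty^2\le C\|f\|_2\|\na^2f\|_2,\qquad\|f\|_\infty\le C\|f\|_2^{1/3}\|\na f\|_4^{2/3}.
\end{gathered}
\end{equation}
Finally, Hardy's inequality states that, for $s<\frac12$,
\begin{equation}\label{hardy}
\Bigl\|t^{s-1}\int_0^tH(\tau)\,d\tau\Bigr\|_{L^2(0,1)}\le\int_0^1\|t^sH(\theta t)\|_{L^2(0,1)}\,d\theta\le\frac1{\frac12-s}\,\|t^sH\|_{L^2(0,1)}.
\end{equation}

\end{document}
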